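\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{4/3-Law in a Nonlinear Model of Granular Pipe Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectrum $P(f)\sim f^{-4/3}$ of density waves in granular pipe flow has so far been derived only from linear or prescribed wave motion. We prove it for the nonlinear optimal-velocity chain with weak noise, for the density at a detector fixed to the pipe. The amplitude and the crossover away from the neutral curve and from extremal flux are obtained exactly. For $N$ particles the proof holds up to noise strength $N^{-5-\epsilon}$, for any $\epsilon>0$. It rests on a Gaussian steady state, for which the exponent 5 is shown to be optimal.
\end{abstract}
\maketitle

Grains falling through a narrow pipe form density waves much like jams in traffic. The density at a fixed height has a power spectrum $P(f)\sim f^{-\alpha}$. The value $\alpha\cong4/3$ appeared in lattice-gas simulations \cite{peng} and was measured accurately by Moriyama, Kuroiwa, Matsushita and Hayakawa \cite{mkmh}.

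These authors also proposed a nonlinear one-dimensional model with noise. They linearized it near the neutral curve and obtained $\alpha=4/3$ from a static spectrum $k^{-2}$ combined with a dispersion $k^3$ \cite{mkmh,hn}. Their calculation concerns a wave-number dependent correlation in the frame of the waves, and it leaves the nonlinearity open. Hayakawa later criticized this theory and obtained 4/3, with a crossover to 2, by assuming a dispersive motion for the edge of a jam \cite{h05}. An edge in Brownian motion gives 3/2 \cite{tmh}. For related noisy traffic models, the steady state has been found exactly in the linear case \cite{rtu} and approximately in the nonlinear case \cite{th}. To our knowledge, the 4/3-law has not been derived from a nonlinear equation of motion.

The difficulty is that on the neutral curve the damping is only of order $k^4$, so that even at very weak noise the nonlinear term exceeds it. In this Letter we control the nonlinear model almost up to the noise at which that term reaches the much larger dispersive term. We then obtain the spectrum of the measured signal, with its amplitude and the conditions for $\alpha=4/3$. The main step is to construct a second nonlinear chain, very close to the model, whose steady state is known exactly.

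Consider $N$ particles at positions $X_n$ on a ring of length $Na$, with $r_n=X_{n+1}-X_n$ and
\begin{equation}\label{model}
\ddot X_n+\zeta\Big[\dot X_n-U\Big(\frac{r_n+r_{n-1}}2\Big)\Big]
=T[\varphi'(r_n)-\varphi'(r_{n-1})]+\sqrt{2\zeta\theta}\,\dot B_n .
\end{equation}
Here $\zeta>0$ is the drag, $U$ the optimal velocity, $\varphi$ the repulsive potential, and the $B_n$ are independent Brownian motions. The deterministic part is that of Ref.~\cite{mkmh}. There the independent noises act on the spacings rather than on the particles; we treat that choice at the end. We assume that $U$, $\varphi'$ and their first three derivatives are bounded, and that $U'(a)$ and $\varphi''(a)$ are positive. The functions used in Ref.~\cite{mkmh} qualify. Put
\[
c=U'(a),\qquad b=U''(a),\qquad T\varphi''(a)=c^2(1-\mu),\qquad V=U(a)/a .
\]
The neutral curve is $\mu=0$. The flux $V$ obeys $dV/da=(c-V)/a$, so it is extremal at $V=c$. A constant added to $U$, as by an air stream, changes only $V$, which we regard as a free bounded parameter.

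Write $X_n=na+\bar X+x_n$ with $\sum_nx_n=0$, and $u_n=r_n-a$. On the space of vectors with zero sum, (\ref{model}) reads
\begin{equation}\label{xv}
\dot x=v,\qquad \dot v=-\zeta v+\mathcal F(x)+\sqrt{2\zeta\theta}\,\dot B .
\end{equation}
Let $\mathcal N$ be the nonlinear part of $\mathcal F$. We use $x_n=\sum_{k\neq0}\hat x_ke^{ikn}$ with $-\pi<k\le\pi$, and $\|x\|^2=|x|^2/N=\sum_k|\hat x_k|^2$. In terms of $\hat w^0_k=\hat v_k-ic\sin k\,\hat x_k$, the linear noiseless part of (\ref{xv}) is
\begin{equation}\label{lin}
\dot{\hat x}_k=ic\sin k\,\hat x_k+\hat w^0_k,\qquad
\dot{\hat w}{}^0_k=-(\zeta+ic\sin k)\hat w^0_k-\Omega_k^2\hat x_k ,
\end{equation}
where $\Omega_k^2=4c^2\sin^2(k/2)[\sin^2(k/2)-\mu]$. With the noise, the linear chain therefore has a centered Gaussian steady state $\nu$, with independent modes and
\begin{equation}\label{nu}
\langle|\hat x_k|^2\rangle=\eta^2/\Omega_k^2,\qquad
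\langle|\hat w^0_k|^2\rangle=\eta^2,\qquad \eta^2=\theta/N .
\end{equation}

Let us state the results. Fix $0<\epsilon<1$ and any $\gamma\ge12$, and let $N\to\infty$ with
\begin{equation}\label{range}
-1\le\mu\le N^{-2},\qquad N^{-\gamma}\le\theta\le N^{-5-\epsilon}.
\end{equation}
The signs $\lesssim$ and $\asymp$ hide constants uniform in this range; for example $\Omega_k^2\asymp k^2(k^2+|\mu|)$. A quantity is called negligible if it is smaller than every power of $1/N$. For probability laws, $\lambda\approx\lambda'$ means that, uniformly over events $E$,
\[
|\lambda(E)-\lambda'(E)|\lesssim N^{-\epsilon/8}\lambda'(E)+\text{negligible}.
\]
We start (\ref{model}) with $\dot{\bar X}=U(a)$ and with any law of $(x,v)$ whose density relative to $\nu$ is at most $N^\gamma$. Let $\lambda_t$ be the law of $(x,v)$ at time $t$.

(A) \emph{The nonlinear chain relaxes to $\nu$ and stays there: $\lambda_t\approx\nu$ uniformly for $N^{4+\epsilon}\le t\le N^\gamma$.}

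Now fix a detector at a uniformly chosen point of the ring. Its signal is $I(t)=R(r_{n(t)})$, where $n(t)$ is the nearest particle. The response $R$ is bounded with two bounded derivatives, and $R'=R'(a)\ne0$. For the density, $R(r)=1/r$ near $a$. A record of length $\tau$ inside $[2N^{4+\epsilon},N^\gamma]$ is analyzed through
\[
I_\phi=\int I(t_0+\tau s)\,\phi(ds),\qquad
\tilde\phi(y)=\int e^{iys}\phi(ds),
\]
where $\phi\neq0$ is a fixed finite signed measure on $[0,1]$ of total mass zero. This covers increments and windowed Fourier coefficients, and so gives the spectrum at any fixed relative resolution. Put $\ell=(c\tau/6)^{1/3}+|c-V|\tau$.

(B) \emph{Let $\ell\to\infty$ and $\ell/N\to0$, with $\mu\ell^2$ bounded. Then $I_\phi$ is asymptotically centered Gaussian, and}
\begin{equation}\label{var}
\langle I_\phi^2\rangle=[1+o(1)]\int\frac{d\omega}{2\pi}\,|\tilde\phi(\omega\tau)|^2P(\omega),
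\end{equation}
\emph{where $\omega=2\pi f$ and, with the sum taken over real roots,}
\begin{equation}\label{P}
P(\omega)=\frac{4\theta R'^2}{c^2}\sum_{k:\,\varpi(k)=\omega}\frac1{(k^2+4|\mu|)\,|\varpi'(k)|},
\qquad \varpi(k)=(c-V)k-\frac c6k^3 .
\end{equation}

For $\max(N^{-3},|\mu|^{3/2},|c-V|^{3/2})\ll\omega\ll1$ this is the 4/3-law,
\begin{equation}\label{law}
P(\omega)\simeq\frac{8\theta R'^2}{c^3}\Big(\frac c{6\omega}\Big)^{4/3}.
\end{equation}
At $\mu=0$ and $V=c$ the window can reach down to $\omega\sim\theta^{3/(5+\epsilon)}$. The rescaled increments of $I$ then converge, in finite-dimensional distributions, to those of fractional Brownian motion with Hurst index $1/6$. Both conditions on the parameters are needed. At $\mu=0$ and $\omega\ll|c-V|^{3/2}$, Eq.~(\ref{P}) gives $P\simeq4\theta R'^2|c-V|/(c\omega)^2$. At $V=c$ it bends toward $\omega^{-2/3}$ below $|\mu|^{3/2}$.

(C) \emph{The exponent 5 in (A) is optimal. If $\mu=0$, $b\ne0$ and $\theta=N^{-\beta}$ with $1<\beta<5$, then $\lambda_t\approx\nu$ cannot hold throughout any interval of length $N^3$ in $[0,N^\gamma]$.}

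The rest of this Letter gives the proofs. We write $A\prec A_0$ if $\langle|A|^m\rangle^{1/m}\le C_{m,\delta}N^\delta A_0$ for all $m\ge1$ and $\delta>0$. Such bounds can be added, multiplied and integrated, and they imply $|A|\le N^\delta A_0$ up to negligible probability. All variables below have moments bounded by powers of $N$; for (\ref{model}) this holds because $\mathcal F$ is bounded. Hence events of negligible probability contribute negligibly to averages, and $\prec$ bounds pass between laws related by $\approx$. Under $\nu$,
\begin{equation}\label{sizes}
\hat x_k\prec\eta/k^2,\qquad \max_n|u_n|\prec\eta N,\qquad\|\mathcal N\|\prec\theta N .
\end{equation}
The small parameter is $g=\eta N^3=(\theta N^5)^{1/2}\le N^{-\epsilon/2}$.

We compare chains by Girsanov's formula, as is often done for randomly forced fluids \cite{ms}. Let two chains of the form (\ref{xv}) have the same initial law and forces that differ by $G(x,v)$. Their path laws on $[0,t]$ are related by $\approx$ if, for one of them,
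\begin{equation}\label{gir}
\frac N\theta\int_0^t\|G\|^2ds\prec N^{-\epsilon/2}.
\end{equation}
Indeed, the logarithm of the relative density is a martingale minus half its quadratic variation, and that variation is the left side of (\ref{gir}) divided by $2\zeta$. Stop when it reaches $N^{-\epsilon/3}$. The stopping occurs with negligible probability. By the exponential martingale inequality, so does a value of the stopped martingale larger than $N^{-\epsilon/8}$ in modulus. The stopped density has bounded second moment, so both events are negligible for the other chain too.

The slowest mode can take a time of order $N^4$ to relax. By (\ref{sizes}), comparison with the linear chain over that time requires $\theta\ll N^{-7}$. To do better we use a reference chain
\begin{equation}\label{ref}
\dot x=Y(x)+w,\qquad \dot w=-\nabla\Psi(x)+S(x)w-\zeta w+\sqrt{2\zeta\theta}\,\dot B ,
\end{equation}
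with $S$ antisymmetric, $\operatorname{div}Y=0$ and $Y\cdot\nabla\Psi=0$. Without drag and noise it conserves volume and $H=\Psi+|w|^2/2$. Our $H$ will be confining, so (\ref{ref}) has global solutions and the exact steady state $\rho\propto e^{-H/\theta}$. In the variables $x$ and $v=Y+w$ it has the form (\ref{xv}), with force $\mathcal F-F$, where
\begin{equation}\label{F}
F=\mathcal F-\zeta Y-DY\,Y+\nabla\Psi-(DY+S)w
\end{equation}
and $DY$ is the Jacobian matrix. We shall achieve
\begin{equation}\label{goal}
\|F\|\prec\theta\ \text{ under }\rho,\qquad\rho\approx\nu ,
\end{equation}
which gains a factor $N$ over (\ref{sizes}). The construction is suggested by the reduction of the model to the Korteweg--de Vries (KdV) equation \cite{hn}, by the Gibbs measure of that equation \cite{bourgain}, and by the use of corrected energies for Gaussian measures \cite{ot}. The damped and driven KdV equation itself has been treated by averaging \cite{kp}.

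A triad consists of three nonzero wave numbers with sum in $2\pi\mathbb Z$. Call it regular if the sum is zero and no $k_j$ equals $\pi$. Let $p$ and $q$ be the largest and smallest of the $|k_j|$. A quadratic vector field $Q$ has symbol $Q_1$ if
$\hat Q_{-k_1}=\frac12\sum_{k_2,k_3}Q_1\hat x_{k_2}\hat x_{k_3}$, and $Q_2,Q_3$ are obtained by permuting indices. The quadratic part of $\mathcal F$ has a symbol $O(|k_2k_3|)$ on every triad. On regular triads it equals $\zeta y^0_1+8iT\varphi'''(a)\Pi$, where
\[
y_1^0=-b\sin k_2\sin k_3,\qquad \Pi=\prod_j\sin\frac{k_j}2,\qquad \Xi=\prod_j\cos\frac{k_j}2 .
\]
On these triads put $\Sigma=\sum_j\Omega_{k_j}^2$ and $\Delta=c\sum_j\sin k_j=-4c\Pi$, and define
\begin{gather}
\psi^{\rm K}=4ibc\,\Pi\,(1-\mu+2\Xi),\qquad
\psi^{\rm L}=8i\Pi\,[2bc\,\Xi-T\varphi'''(a)],\nonumber\\
h=\frac{i\Delta(\psi^{\rm K}-\psi^{\rm L})}{\Sigma+i\zeta\Delta},\qquad
y_j=y_j^0+h,\qquad
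\psi=\psi^{\rm L}+\zeta h=\frac{\Sigma\psi^{\rm L}+i\zeta\Delta\psi^{\rm K}}{\Sigma+i\zeta\Delta}.\label{psi}
\end{gather}
On other triads we set $y_j=\psi=0$. Thus $\psi$ interpolates between a cubic energy of KdV type, where dispersion dominates, and that of local equilibrium, where damping dominates.

Since the half angles sum to zero, $\sin\frac{k_1}2\cos\frac{k_2}2\cos\frac{k_3}2$ and its two cyclic permutations add up to $\Pi$. This gives
$\sum_j\Omega_{k_j}^2y^0_j=-16bc^2\Pi^2(1-\mu+2\Xi)=-i\Delta\psi^{\rm K}$, and hence
\begin{equation}\label{con}
\sum_j\Omega_{k_j}^2y_j+i\Delta\psi=0 .
\end{equation}
Moreover $|\Delta|\asymp|k_1k_2k_3|\asymp p^2q$ and $\Sigma\asymp p^2(p^2+|\mu|)$, so that
\begin{equation}\label{bounds}
|\psi|\lesssim p^2q,\qquad |h|\lesssim\min(p^2q,q^2),\qquad
|y_1|\lesssim|k_2k_3|,\qquad|\psi-\psi^{\rm K}|\lesssim\Sigma .
\end{equation}

We choose $\Psi=\Psi_2+\theta\chi(\Psi_3/\theta)$, where
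\[
\Psi_2=\frac N2\sum_k\Omega_k^2|\hat x_k|^2,\qquad
\Psi_3=\frac N6\sum_{\rm triads}\psi\,\hat x_{k_1}\hat x_{k_2}\hat x_{k_3}.
\]
The function $\chi$ is smooth and bounded with bounded derivatives, and $\chi(s)=s$ for $|s|\le1$. Equation (\ref{con}) expresses conservation of $\Psi$ at cubic order. To make the conservation exact, put $c'=c(1-2\mu/3)$ and introduce the antisymmetric Fourier multipliers $\partial=ik$ and
\begin{equation}\label{M0}
M_0(k)=\frac{i(c\sin k-c'k)}{\Omega_k^2}=-\frac{2i}{3ck}\,[1+O(k^2)],
\end{equation}
both set to zero at $k=\pi$. The expansion is uniform in $\mu$, because the numerator and denominator share the leading factor $k^2-4\mu\gtrsim k^2$.

Let $z_j=y_j-M_0(-k_j)\psi$. Then (\ref{con}) becomes $\sum_j\Omega_{k_j}^2z_j=0$. Both $y^0_1$ and $M_0(-k_1)\psi^{\rm K}$ equal $-bk_2k_3[1+O(p^2+|\mu|)]$. With (\ref{bounds}) this cancellation gives $|z_j|\lesssim\Sigma/|k_j|$. Define a matrix $M_1(x)$, acting on a vector $e$, by
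\begin{equation}\label{M1}
\widehat{(M_1e)}_{-k_1}=\sum_{\rm regular}\frac{z_1-z_2}\Sigma\,\hat e_{k_2}\hat x_{k_3},\qquad
\frac{|z_1-z_2|}\Sigma\lesssim\frac1{|k_1|}+\frac1{|k_2|}.
\end{equation}
It is real and antisymmetric. The field $M_1\nabla\Psi_2$ has symbol
$[(z_1-z_2)\Omega^2_{k_2}+(z_1-z_3)\Omega_{k_3}^2]/\Sigma=z_1$. We take
\begin{equation}\label{Y}
Y=c'\partial x+[M_0+M_1(x)]\nabla\Psi .
\end{equation}
Only regular triads enter $\Psi_3$, so $\Psi$ is invariant under the translations $\hat x_k\to e^{iks}\hat x_k$ generated by $\partial$. Together with antisymmetry this gives $Y\cdot\nabla\Psi=0$. The divergence of the matrix $M_1$ is a constant, shift-invariant vector with zero sum, and so vanishes. Thus $\operatorname{div}Y=0$.

Where $|\Psi_3|<\theta$ we have $Y=Y_1+Y_2+Y_3$. Here $Y_1$ is the multiplier $ic\sin k$ applied to $x$, $Y_2$ has symbol $y_1$, and $Y_3=M_1\nabla\Psi_3$. We complete (\ref{ref}) by taking for $-S$ the antisymmetric part of $D(Y_1+Y_2)$.

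Let us verify (\ref{goal}). Since $\chi$ is bounded, we may estimate as if $(x,w)$ were Gaussian with the variances (\ref{nu}). For regular triads with $k_1$ fixed,
\[
\sum\frac1{|k_2k_3|}\le\frac1{|k_1|}\sum\Big(\frac1{|k_2|}+\frac1{|k_3|}\Big)\lesssim\frac{N\log N}{|k_1|}.
\]
From this, (\ref{bounds}), (\ref{M1}) and $1/|k|\le N$ we obtain in turn
\begin{equation}\label{Ysize}
\widehat{(\nabla\Psi_3)}_k\prec\theta,\qquad \Psi_3\prec g\theta,\qquad
\hat Y_{2,k}\prec\frac\theta{|k|},\qquad \hat Y_{3,k}\prec\frac{g\theta}{N|k|}.
\end{equation}
So $|\Psi_3|/\theta\le N^{-\epsilon/4}$ up to negligible probability, and the cutoff may be ignored in the estimates. Given $x$, the mean velocities under $\rho$ and $\nu$ differ by $Y_2+Y_3$, and $|Y_2+Y_3|^2/\theta\prec\theta N^3$. These two bounds prove $\rho\approx\nu$.

The linear part of (\ref{F}) vanishes by the definition of $\Omega_k$. On regular triads, the part $F^{xx}$ quadratic in $x$ has symbol
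\begin{align*}
F_1&=\zeta y_1^0+8iT\varphi'''(a)\Pi-\zeta y_1-(i\Delta-2ic\sin k_1)y_1+\psi\\
&=-i\Delta y_1+2ich\sin k_1 ,
\end{align*}
where we used $2ic\,y_1^0\sin k_1=-16ibc\,\Pi\,\Xi$. Since $|k_2k_3|\gtrsim pq$, Eq.~(\ref{bounds}) gives
\[
\frac{|F_1|}{k_2^2k_3^2}\lesssim1+\min\Big(\frac pq,\frac1p\Big)\lesssim q^{-1/2}.
\]
An irregular triad has two wave numbers of modulus at least $\pi/2$, and only $\mathcal F$ contributes to it. The same ratio is then $O(1/q)$. For given $q$ there are $O(N)$ regular triads. There are only $O(Nq)$ irregular ones, since their other wave numbers lie within $q$ of $\pm\pi$. Wick's rule yields
\[
\langle\|F^{xx}\|^2\rangle\lesssim\eta^4\sum_{\rm triads}\frac{|F_1|^2}{k_2^4k_3^4}
\lesssim\eta^4N\sum_q\frac1q\lesssim\theta^2\log N .
\]
The bilinear part $F^{xw}$ has component $-\frac12\sum(y_1+y_2)\hat w_{k_2}\hat x_{k_3}$ at $-k_1$. On regular triads
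\[
y_1+y_2=-b\sin k_3(\sin k_1+\sin k_2)+2h=O(k_3^2),
\]
so $\langle\|F^{xw}\|^2\rangle\lesssim N^2\eta^4=\theta^2$. All $L^m$ norms of a Gaussian polynomial of fixed degree are comparable, independently of the dimension \cite{janson}. Both parts therefore have norm $\prec\theta$.

The remainder of $F$ is
\[
\mathcal F_{\ge3}-\zeta Y_3-DY_1\,Y_3-DY_3\,v-DY_2\,(Y_2+Y_3).
\]
The Taylor remainder $\mathcal F_{\ge3}$ has norm $\prec(\eta N)^3=g\theta/N$. The next two terms have norm $\prec g\theta$ by (\ref{Ysize}). So does the fourth: the bound on $Y_3$ used only $\hat x_k\prec\eta/k^2$ in each of its three factors, and $\hat v_k$ obeys the same bound. Each Fourier component of the last term is $\prec\theta\sum_k\eta/|k|\prec\theta\eta N$, so its norm is $\prec\theta\eta N^{3/2}\le\theta$. This proves (\ref{goal}).

Next we show that the reference chain forgets its initial state. Under (\ref{lin}), the quantity $|\hat w^0_k|^2+\Omega_k^2|\hat x_k|^2$ decreases at the rate $2\zeta|\hat w_k^0|^2$. The function $\hat w^0_k(t)$ solves a second-order equation whose constant coefficients are uniformly bounded. By compactness,
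\[
\int_0^1|\hat w_k^0|^2dt\gtrsim|\hat w_k^0(0)|^2+|\dot{\hat w}{}_k^0(0)|^2
\gtrsim|\hat w_k^0(0)|^2+\Omega_k^4|\hat x_k(0)|^2 .
\]
As $\Omega_k^2\gtrsim N^{-4}$, that quantity shrinks in unit time by a factor at most $1-c_1N^{-4}$, with $c_1>0$. The maximal correlation of two jointly Gaussian vectors is attained by linear functions \cite{janson}. Hence the stationary linear chain $Z_t=(x,v)$ satisfies
\[
\langle[A(Z_1)-A'(Z_0)]^2\rangle\ge c_1N^{-4}\operatorname{Var}_\nu A
\]
for all bounded functions $A$ and $A'$.

The reference force differs from the linear one by $\mathcal N-F$, which satisfies (\ref{gir}) for $t=1$. Since $\rho\approx\nu$, the two stationary laws of $(Z_0,Z_1)$ are related by $\approx$. Let $K_t$ be the transition operator of the reference chain, and take $0\le A\le1$ and $A'=K_1A$. Then, for some $c_2>0$,
\[
\operatorname{Var}_\rho A-\operatorname{Var}_\rho K_1A
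=\langle[A(Z_1)-K_1A(Z_0)]^2\rangle_{\rm ref}
\ge c_2N^{-4}\operatorname{Var}_\rho A-\text{negligible}.
\]
By iteration, $\operatorname{Var}_\rho K_tA$ is negligible, uniformly in $A$, for $t\ge t_*=N^{4+\epsilon/2}$.

We can now prove (A). Take an initial measure of mass at most one, bounded by $2N^\gamma\rho$, and let $t_*\le t\le2t_*$. By the Schwarz inequality, the reference chain brings it within negligible total variation of $\rho$ times its mass. By (\ref{goal}), condition (\ref{gir}) holds for $G=F$ in the stationary reference chain, because $N\theta t_*\le N^{-\epsilon/2}$. Weighting the paths by the initial density multiplies negligible errors only by $2N^\gamma$. Thus the true chain gives the same result, up to a relative error $O(N^{-\epsilon/8})$ and a negligible one.

In particular the evolved measure is the sum of a part bounded by $2\rho$ and a part of negligible mass. Set the second part aside and repeat with the first. Only the negligible masses accumulate, and there are at most $N^\gamma$ steps. The last step gives $\lambda_t\approx\rho\approx\nu$, which is (A).

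The same state is reached from exactly uniform flow if the noise is switched on slowly. For $\theta\le N^{-8}$, condition (\ref{gir}) holds up to $t_*$ for the linear chain started at $x=v=0$. By the contraction found above, that chain is then negligibly far from $\nu$. Afterwards raise $\theta$ by a factor at most $1+1/N$ at each step. The old $\nu$ is at most three times the new one, so the iteration is unchanged.

Let us turn to the detector and prove (B). By (A), the bounds (\ref{sizes}) hold throughout the record, and the mode variances equal (\ref{nu}) up to a factor $1+o(1)$. Averaging (\ref{model}) over $n$ gives $\dot{\bar X}-U(a)\prec\theta N+\eta\lesssim\eta$. Since $\tau\lesssim N^3$ and $\max_n|x_n|\prec g/N$, every particle stays within a distance $\prec g$ of a lattice moving with velocity $U(a)$. Up to negligible probability, $n(t_0+t)=n_0-Vt+O(1)$. Here the integer $n_0$ labels the lattice cell containing the detector at time $t_0$. It is uniform and independent of the motion, so different modes are orthogonal after averaging over it. Therefore
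\begin{equation}\label{signal}
I(t_0+t)=R(a)+R'\sum_k\hat u_k(t_0+t)\,e^{ik(n_0-Vt)}+\mathcal E,\qquad\langle\mathcal E^2\rangle\lesssim\theta .
\end{equation}
Indeed, a bounded shift of the label costs $\sum_kk^2\langle|\hat u_k|^2\rangle\lesssim\theta$ in mean square, and the curvature of $R$ contributes a term $\prec\theta N$.

Fix a large number $L$. The modes with $|k|>L/\ell$ contribute $O(\theta\ell/L)$ to the mean square. For the others we use $\xi_k=\hat x_k+\hat w^0_k/(\zeta+2ic\sin k)$, which obeys exactly
\begin{equation}\label{xi}
\dot\xi_k=ic\sin k\,\xi_k+\frac{-\Omega_k^2\hat x_k+\hat{\mathcal N}_k+\sqrt{2\zeta\theta}\,\dot{\hat B}_k}{\zeta+2ic\sin k}.
\end{equation}
Replacing $\hat u_k(t_0+t)$ by $e^{ict\sin k}\hat u_k(t_0)$ thus causes a mean square error at most of order
\begin{equation}\label{err}
\sum_{|k|\le L/\ell}k^2\eta^2(1+\tau+\tau^2\Omega_k^2)+\frac{L^2\tau^2}{\ell^2}\sup_t\langle\|\mathcal N\|^2\rangle .
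\end{equation}
Since $\tau\lesssim\ell^3$, at fixed $L$ the first term is $O(\theta)$ and the second is $\prec\ell^4\theta^2N^2\le g^2\theta\ell$. Both are $o(\theta\ell)$.

What remains of $I_\phi$ is linear in $x(t_0)$. By (A) it is asymptotically Gaussian, with variance
\[
[1+o(1)]\,\frac{\theta R'^2}{Nc^2}\sum_{0<|k|\le L/\ell}\frac{|\tilde\phi((c\sin k-Vk)\tau)|^2}{\sin^2(k/2)-\mu}.
\]
This is a Riemann sum in $k\ell$ with mesh $2\pi\ell/N\to0$. The rescaled summand is bounded because $\tilde\phi(0)=0$. Along any subsequence on which $\tau/\ell^3$, $(c-V)\tau/\ell$ and $\mu\ell^2$ converge, letting $N\to\infty$ and then $L\to\infty$ gives
\[
\langle I_\phi^2\rangle=\frac{4\theta R'^2}{c^2}\int\frac{dk}{2\pi}\frac{|\tilde\phi(\varpi(k)\tau)|^2}{k^2+4|\mu|}+o(\theta\ell).
\]
Here we used that $\mu\ell^2\to0$ when $\mu>0$. The main term is of exact order $\theta\ell$, since $\tilde\phi$ is a nonzero entire function and the limiting phase is a nonzero polynomial in $k\ell$. The substitution $\omega=\varpi(k)$ completes the proof of (B).

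To prove (C), suppose that $\lambda_t\approx\nu$ on an interval of length $N^3$. Now $g=N^{(5-\beta)/2}$ is large, while $\eta N$ is still a negative power of $N$. Let $\kappa=2\pi/N$ and $\Phi=\xi_\kappa^2\xi_{-2\kappa}$, so that $|\langle\Phi\rangle|\lesssim\eta^3N^6$. We compute $d\langle\Phi\rangle/dt$ from (\ref{xi}). There is no It\^o term, as no two of the wave numbers add up to zero. The linear terms are $O(\eta^3N^3)$, because $2\sin\kappa-\sin2\kappa=O(N^{-3})$.

The nonlinear terms are $\prec\eta^4N^6$, so they may be averaged under $\nu$ with an error $o(\eta^4N^6)$. To the same accuracy $\xi_k$ may be replaced by $\hat x_k$, and only the symbol $-\zeta bk_2k_3$ of $\mathcal N$ contributes. With $\sigma_j=\langle|\hat x_{j\kappa}|^2\rangle_\nu$ and $\sigma_2\simeq\sigma_1/16$, Wick's rule gives
\[
\frac{d\langle\Phi\rangle}{dt}\simeq b\kappa^2\sigma_1(4\sigma_2-\sigma_1)\simeq-\frac34b\kappa^2\sigma_1^2 .
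\]
The right side is of exact order $\eta^4N^6$. Over the interval, $\langle\Phi\rangle$ would change by an amount of order $g\eta^3N^6$. This contradicts its bound and proves (C).

Finally we consider independent noises on the spacings, as in Refs.~\cite{mkmh,hn}, with the uniform component removed to keep the length fixed. This divides $\hat B_k$, and the modes in $\nu$, by $|2\sin(k/2)|$. Then $\|\mathcal N\|\prec\theta N^3$. No noise amplitude is reduced by more than half, so (\ref{gir}) still applies. For $\theta\le N^{-11-\epsilon}$ the linear chain can serve as the reference, and (A) follows as before; we do not claim that this exponent is optimal.

For this noise take $V=c$, $\mu<0$ and $|\mu|^{-1/2}\ll\ell\ll\min(|\mu|^{-1},N)$. For $|k|\le L/\ell$ we have $\langle|\hat u_k|^2\rangle\simeq\eta^2/(c^2|\mu|k^2)$, so the variance of $I_\phi$ is of order $\theta\ell/|\mu|$. The errors from (\ref{signal}), from the short waves and from (\ref{err}) become $O(\theta|\mu|^{-1/2})$, $O(\theta\ell/(L|\mu|))$ and, at fixed $L$, $O(\theta\ell^2)$. All three are again small. Thus the nonlinear model with the original noise obeys (\ref{law}), divided by $4|\mu|$, for $\max(|\mu|^3,N^{-3})\ll\omega\ll|\mu|^{3/2}$.

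In this Letter we have derived the 4/3-law, with its amplitude and crossovers, for a fixed detector in a nonlinear chain. We have also located the noise exponent at which the Gaussian steady state breaks down. The results concern weak noise and times up to any power of $N$. They do not describe fully developed plugs, and (C) does not determine the spectrum beyond the threshold.

One question remains for the comparison with experiment. Equation (\ref{P}) shows that the mechanism needs nearly extremal flux as well as nearly neutral stability, whereas the measured exponent is insensitive to the air flow \cite{air,h05}. Open boundaries select an extremal flux in driven lattice gases \cite{krug}. Whether a hopper does so in a pipe is still to be decided.

\begin{thebibliography}{99}
\bibitem{peng} G. Peng and H. J. Herrmann, Phys. Rev. E {\bf 49}, R1796 (1994).
\bibitem{mkmh} O. Moriyama, N. Kuroiwa, M. Matsushita and H. Hayakawa, Phys. Rev. Lett. {\bf 80}, 2833 (1998); cond-mat/9802174.
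\bibitem{hn} H. Hayakawa and K. Nakanishi, Prog. Theor. Phys. Suppl. {\bf 130}, 57 (1998), and references therein.
\bibitem{h05} H. Hayakawa, {\it Theory of $\omega^{-4/3}$ law of the power spectrum in dissipative flows}, cond-mat/0503171.
\bibitem{tmh} S. Takesue, T. Mitsudo and H. Hayakawa, Phys. Rev. E {\bf 68}, 015103(R) (2003).
\bibitem{rtu} B. R\"udiger, A. Tordeux and B. Ugurcan, arXiv:2212.05139.
\bibitem{th} M. Treiber and D. Helbing, arXiv:0809.0426.
\bibitem{ms} J. C. Mattingly and T. M. Suidan, J. Stat. Phys. {\bf 118}, 343 (2005).
\bibitem{bourgain} J. Bourgain, Commun. Math. Phys. {\bf 166}, 1 (1994).
\bibitem{ot} T. Oh and N. Tzvetkov, J. Eur. Math. Soc. {\bf 22}, 1785 (2020).
\bibitem{kp} S. B. Kuksin and A. L. Piatnitski, J. Math. Pures Appl. {\bf 89}, 400 (2008).
\bibitem{janson} S. Janson, {\it Gaussian Hilbert Spaces} (Cambridge, 1997), Chaps. 5 and 10.
\bibitem{air} O. Moriyama, T. Isoda, N. Kuroiwa, M. Kanda, I. R\`afols and M. Matsushita, J. Phys. Soc. Japan {\bf 67}, 1616 (1998).
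\bibitem{krug} J. Krug, Phys. Rev. Lett. {\bf 67}, 1882 (1991).
\end{thebibliography}
\end{document}
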